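\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title{The large rank limit of Toda Conformal Field Theories}
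\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
No closed formula is known for the correlation functions of Toda conformal field theories with generic weights. We determine them for $\mathfrak{sl}_N$ to leading order as $N\to\infty$, for any number of insertions and any fixed coupling constant $\gamma\in(0,\sqrt2)$. In this limit the Dynkin diagram becomes a third dimension, and the quantum theory concentrates on the solution of a variational problem for the $SU(\infty)$ Toda equation. This is the equation behind the supergravity backgrounds of Gaiotto and Maldacena. The coupling constant survives only through the central charge and a renormalization of the cosmological constant. As a consequence we obtain an explicit asymptotic formula for a family of three-point structure constants with no semi-degenerate weight. The method also proves the conjectured semi-classical limit of Toda theories on the sphere, for every simple Lie algebra.
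\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toda theories of large rank in the physics literature}
In 1985, Zamolodchikov \cite{Za} found that the Virasoro algebra can be enlarged by currents of higher spin. The basic models with such a \emph{$W$-symmetry} are the Toda conformal field theories (CFTs). There is one for each complex simple Lie algebra $\mathfrak g$, and $\mathfrak{sl}_2$ gives Liouville theory. In spite of their larger symmetry they are far from solved. For $\mathfrak{sl}_N$, Fateev and Litvinov \cite{FL} obtained the three-point function when one weight is \emph{semi-degenerate}, that is, proportional to the first or last fundamental weight. For generic weights one only has a conjectural expression, as a degenerate limit of topological string partition functions \cite{MP}.

It is natural to look for a simplification when the rank is large. At the classical level the $\mathfrak{sl}_N$ Toda system formally turns, as $N\to\infty$, into the \emph{$SU(\infty)$ Toda equation}
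\begin{equation}\label{BF}
\Delta_xD+\partial_y^2e^{D}=0 ,
\end{equation}
where $x$ is a point of the surface and $y$ a position along the Dynkin diagram \cite{Bak,Park}. This equation first appeared in general relativity \cite{BoFi}.

Two conjectures suggest that much more is true. The AGT correspondence \cite{AGT,Wyl} identifies Toda correlation functions with partition functions of certain four-dimensional supersymmetric field theories. According to Gaiotto and Maldacena \cite{GM}, the same theories are dual at large $N$ to backgrounds of eleven-dimensional supergravity, which are built from solutions of \eqref{BF} with line sources at the punctures \cite{LLM,GM}. One may therefore expect \eqref{BF} to govern the \emph{quantum} Toda theory at \emph{fixed} coupling. This cannot be read off from a saddle point of the Toda action: the number of fields diverges, and each of them keeps fluctuations of order one. The purpose of this document is to prove it.

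\subsection{A probabilistic derivation}
Following the construction of Liouville theory in \cite{DKRV}, Toda CFTs were defined rigorously by Cercl\'e, Rhodes and Vargas \cite{CRV} in terms of the Gaussian Free Field (GFF) and Gaussian Multiplicative Chaos (GMC). Liouville theory has been solved in this framework \cite{KRV,GKRV}, and its semi-classical limit was established in \cite{LRV}. For $\mathfrak{sl}_3$, the Ward identities \cite{CH} and the Fateev--Litvinov formula \cite{Cer} have been proved. A recent physics discussion of the semi-classical regime is \cite{DE}. We are not aware of an earlier determination, exact or asymptotic in the rank, of Toda correlation functions with generic weights at fixed coupling.

We work on $\Sp=\C\cup\{\infty\}$ with the round metric $\hat g=4(1+|x|^2)^{-2}$, the probability measure $\vv=\hat g\,d^2x/4\pi$ and the Green function
\[
G(x,x')=\ln\frac1{|x-x'|}-\frac14\big(\ln\hat g(x)+\ln\hat g(x')\big)+\theta,\qquad\theta\coloneqq\ln2-\tfrac12 .
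\]
For $\gamma\in(0,\sqrt2)$ and $\mathfrak g=\mathfrak{sl}_N$, with simple roots $e_1,\dots,e_{N-1}$, set
\[
q\coloneqq\gamma+\frac2\gamma,\qquad p\coloneqq1+\frac{\gamma^2}2=\frac{\gamma q}2,\qquad \cc\coloneqq\frac{q^2N^3}2,\qquad y_i\coloneqq\frac iN .
\]
The central charge of the theory is equivalent to $\cc$ as $N\to\infty$.

Fix finitely many distinct points $z_k\in\C$ and continuous \emph{profiles} $\eta_k:[0,1]\to\R$, and define the weights $\alpha_k$ by $\ps{\alpha_k,e_i}=q\,\eta_k(y_i)$. Let $\sigma$ solve $-\sigma''=\sum_k\eta_k-2$ with $\sigma(0)=\sigma(1)=0$. We assume the limiting form of the Seiberg bounds:
\begin{equation}\label{Seiberg}
\max_{[0,1]}\eta_k<1\ \text{ for all }k,\qquad \inf_{0<y<1}\frac{\sigma(y)}{y(1-y)}>0 .
\end{equation}
Write $\iint$ for the integral over $\Sp\times[0,1]$ against $\vv(dx)\,dy$, and set
\[
H(x,y)\coloneqq2\sum_k\eta_k(y)G(x,z_k),\qquad \cE(f)\coloneqq\int G(x,x')f(x)f(x')\,\vv(dx)\vv(dx').
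\]
An integrable function $\varrho\geq0$ on $\Sp\times[0,1]$ is \emph{admissible} if $\int\varrho(\cdot,y)\,d\vv=\sigma(y)$ and $y\mapsto\varrho(\cdot,y)$ belongs to $\mathrm H^1_0([0,1];\mathrm H^{-1}(\Sp))$. For such a function,
\begin{equation}\label{defI}
\cI(\varrho)\coloneqq\int_0^1\cE(\partial_y\varrho)\,dy+\iint\varrho\,(\ln\varrho-1-H).
\end{equation}

Let $\Phi$ be the Toda field in the presence of the insertions, and let $\mathsf M_i$ be the random area measures formally given by $\mu_ie^{\gamma\ps{e_i,\Phi}}d^2x$ (see Section~\ref{sec:back}). We say that random variables $\Xi_N$ \emph{concentrate at} $a$ if for each $\eps>0$ there is $c>0$ such that $\mathbb P(|\Xi_N-a|>\eps)\leq e^{-cN^3}$ for large $N$.

\begin{theorem}\label{main}
Let $\gamma\in(0,\sqrt2)$. There is a constant $\ff\in(0,\infty)$, depending only on $\gamma$, with the following property. Assume \eqref{Seiberg} and take all the cosmological constants equal to
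\[
\mu_N\coloneqq e^{\gamma^2\theta}\Big(\frac{q^2N^2}{8\pi\ff}\Big)^{p}.
\]
Then $\cI$ has a unique admissible minimizer $\varrho_*$, and as $N\to\infty$:
\begin{description}
\item[1. (Correlation functions)] With $(f,f')\coloneqq\int_{[0,1]^2}(y\wedge y'-yy')f(y)f'(y')\,dy\,dy'$,
\[
\frac1\cc\ln\Big\langle\prod_kV_{\alpha_k}(z_k)\Big\rangle\longrightarrow\frac12\sum_k(\eta_k,2-\eta_k)\ln\hat g(z_k)+2\sum_{k<l}(\eta_k,\eta_l)G(z_k,z_l)+\cI(\varrho_*).
\]
\item[2. (Area measures)] For continuous $\psi$, the variable $\frac p\cc\sum_i\int\psi(\cdot,y_i)\,d\mathsf M_i$ concentrates at $\iint\psi\varrho_*$.
\end{description}
If moreover $\sum_k\min\eta_k>2$, then:
\begin{description}
\item[3. ($SU(\infty)$ Toda equation)] The function $D\coloneqq\ln(\varrho_*\hat g)$ is smooth on $(\C\setminus\{z_k\})\times(0,1)$, the function $e^D$ vanishes at $y=0$ and $y=1$, and
\begin{equation}\label{BFs}
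\Delta_xD+\partial_y^2e^D=-4\pi\sum_k\eta_k(y)\,\delta_{z_k}(x)\qquad\text{on }\C\times(0,1).
\end{equation}
\item[4. (Toda field)] For $\psi\in C_c^\infty((\C\setminus\{z_k\})\times(0,1))$, the variable $\frac2{qN}\sum_i\int\psi(\cdot,y_i)\ps{e_i,\Phi}\,d\vv$ concentrates at $\iint\psi D$.
\end{description}
\end{theorem}

The choice of $\mu_N$ is no restriction. Changing the $\mu_i$ shifts $\Phi$ by a constant and multiplies the correlation function by an explicit power. None of the limits depends on $\gamma$. Note also that the area density is the exponential of $\frac2q\ps{e_i,\Phi}$, whereas the classical equations would give that of $\gamma\ps{e_i,\Phi}$.

For constant profiles one has $e^D=\frac12y(1-y)e^{\varphi(x)}$ with $e^\varphi$ a metric of constant negative curvature. This is the form of the Maldacena--N\'u\~nez solution \cite{MN,GM}, and it leads to an explicit formula. Write $z_{kl}=z_k-z_l$ and define the structure constant $C_N$ by
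\[
\Big\langle\prod_{k=1}^3V_{\alpha_k}(z_k)\Big\rangle=e^{\theta(2|Q|^2-\frac12\sum_k|\alpha_k|^2)}\,\Big|\frac{z_{23}}{z_{12}z_{13}}\Big|^{2\Delta_{\alpha_1}}\Big|\frac{z_{13}}{z_{12}z_{23}}\Big|^{2\Delta_{\alpha_2}}\Big|\frac{z_{12}}{z_{13}z_{23}}\Big|^{2\Delta_{\alpha_3}}C_N(\alpha_1,\alpha_2,\alpha_3),
\]
where $Q$ is the background charge. Set $l(t)\coloneqq\Gamma(t)/\Gamma(1-t)$ and $F(t)\coloneqq\int_{1/2}^t\ln l$.

\begin{corollary}\label{three}
Let $\eta_1,\eta_2,\eta_3<1$ with $\kappa\coloneqq\eta_1+\eta_2+\eta_3-2>0$, and take all $\mu_i$ equal to a fixed $\mu>0$. Then
\begin{multline*}
\frac6\cc\ln C_N(\eta_1Q,\eta_2Q,\eta_3Q)=\frac\kappa{2p}\ln\frac{\mu_N}\mu+\kappa\Big(\ln2-\frac56\Big)+F(0)-F\Big(\frac\kappa2\Big)\\
+\sum_{k=1}^3\Big(F(\eta_k)-F\Big(1+\frac\kappa2-\eta_k\Big)\Big)+o(1).
\end{multline*}
\end{corollary}

The same method settles, on the sphere, the semi-classical limit conjectured in \cite{CRV}. Below, $\omega_i^\vee$ are the fundamental coweights and $\rho^\vee$ is their sum.

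\begin{theorem}\label{semi}
Fix a simple Lie algebra $\mathfrak g$. Take $\alpha_k=\chi_k/\gamma$ and $\mu_i=\bar\mu_i/\gamma^2$, where $\ps{\chi_k,e_i}<2$ and $\sigma_i\coloneqq\ps{\sum_k\chi_k-4\rho^\vee,\omega_i^\vee}>0$. With $H_i\coloneqq\sum_k\ps{\chi_k,e_i}G(\cdot,z_k)$, let $u_*$ be the unique minimizer of
\[
S(u)\coloneqq\int_{\Sp}\Big(|\nabla u|_{\hat g}^2+\sum_i\big(4\pi\bar\mu_ie^{\ps{e_i,u}+H_i}-\sigma_i\ps{e_i,u}\big)\Big)d\vv .
\]
Then, as $\gamma\to0$,
\[
\gamma^2\ln\Big\langle\prod_kV_{\alpha_k}(z_k)\Big\rangle\longrightarrow\sum_k\ps{\chi_k,\rho^\vee-\tfrac14\chi_k}\ln\hat g(z_k)+\sum_{k<l}\ps{\chi_k,\chi_l}G(z_k,z_l)-S(u_*).
\]
Moreover $\gamma\Phi$, tested against smooth functions, converges in probability to the solution $\phi=u_*+\rho^\vee\ln\hat g+\sum_k\chi_kG(\cdot,z_k)$ of the Toda equation $\Delta\phi=2\pi\sum_i\bar\mu_ie_ie^{\ps{e_i,\phi}}-2\pi\sum_k\chi_k\delta_{z_k}$.
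\end{theorem}

\subsection{Strategy of the proof}
We view the $\mathfrak{sl}_N$ theory as a random interface over $\Sp\times\{1,\dots,N\}$ with a convex gradient interaction, and we look for its surface tension, as was done for lattice models in \cite{FS,DGI}. At scale $1/N$ the theory resembles an \emph{affine} Toda theory of large rank. The scaling of GMC then fixes the surface tension up to one constant $\ff$, the vacuum energy of that theory. For the affine theory of rank one, the sinh-Gordon model, the free energy was studied in \cite{BOW} and the infinite-volume measure in \cite{ABBD}.

To make this rigorous we fill the sphere with microscopic discs. By convexity and rotation invariance, the influence of the exterior on a disc can be bounded in terms of a circle average alone. This use of round cells is borrowed from the work of Lieb and Lebowitz on Coulomb systems \cite{LL}. In the direction of the rank we use the negative correlation inequality of \cite{CRV}.

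Section~\ref{sec:two} gives an upper and a lower bound valid for every Lie algebra. Section~\ref{sec:disc} constructs $\ff$. Section~\ref{sec:asy} shows that the two bounds match, and Section~\ref{sec:proofs} deduces the statements above. Our results concern the leading order only, and we do not compute $\ff$. Its expected value is discussed in Section~\ref{sec:persp}.

\section{Background and notations}\label{sec:back}

\subsection{Fields and correlation functions}
Let $\mathfrak g$ have rank $r$ and simple roots $e_i$ in the Euclidean space $\mathfrak a$, the longest having squared norm $2$. Set $p_i\coloneqq1+\gamma^2|e_i|^2/4$. Let $X$ be the $\mathfrak a$-valued GFF whose orthonormal components are independent with covariance $G$. Its average $\vv(X)$ vanishes, and its Cameron--Martin norm is $\|f\|^2_\nabla=\frac1{2\pi}\int|\nabla f|^2d^2x$. For a field $\varphi$ with circle averages $\varphi_\eps$, set
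\[
M_i[\varphi]\coloneqq\lim_{\eps\to0}\eps^{\gamma^2|e_i|^2/2}e^{\gamma\ps{e_i,\varphi_\eps(x)}}d^2x .
\]
For a GFF the limit exists almost surely along dyadic $\eps$, and the mass of a disc has negative moments of all orders \cite{DS,RV}. A dilation by $R$ multiplies $M_i$ by $R^{2p_i}$.

Given functions $w=(w_i)$ and positive numbers $s=(s_i)$, define
\begin{equation}\label{defZ}
Z(w,s)\coloneqq\int_{\R^r}e^{s\cdot t}\,\E\Big[e^{-\sum_i\int e^{t_i+w_i}dM_i[X]}\Big]dt=\prod_i\Gamma(s_i)\ \E\Big[\prod_i\Big(\int e^{w_i}dM_i[X]\Big)^{-s_i}\Big].
\end{equation}
Let $Q=\gamma\rho+\frac2\gamma\rho^\vee$, with $\rho$ the Weyl vector, and let $\Delta_\alpha=\ps{\frac\alpha2,Q-\frac\alpha2}$. By \cite[Theorem 3.1]{CRV}, if $\ps{\alpha_k-Q,e_i}<0$ and $s_i\coloneqq\frac1\gamma\ps{\sum_k\alpha_k-2Q,\omega_i^\vee}>0$ for all $i,k$, then
\begin{equation}\label{corr}
\Big\langle\prod_kV_{\alpha_k}(z_k)\Big\rangle=\gamma^{-r}\prod_k\hat g(z_k)^{\Delta_{\alpha_k}}\,e^{\sum_{k<l}\ps{\alpha_k,\alpha_l}G(z_k,z_l)}\,Z(w,s),
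\end{equation}
where $e^{w_i}=\mu_i\,e^{-2(p_i-1)\theta}\,\hat g^{p_i}\,e^{\gamma\sum_k\ps{\alpha_k,e_i}G(\cdot,z_k)}$. Once normalized, the first integrand in \eqref{defZ} defines a law for $(t,X)$. Under this law
\[
\Phi=X+c+\frac Q2\ln\hat g+\sum_k\alpha_kG(\cdot,z_k),\qquad \gamma\ps{e_i,c}=t_i,\qquad \mathsf M_i=e^{t_i+w_i}M_i[X].
\]
For $\mathfrak{sl}_N$ we have $\ps{e_i,x}=x_i-x_{i+1}$. We may then let the GFF take values in $\R^N$, because its component along $(1,\dots,1)$ does not affect $Z$.

\subsection{Entropy and convexity}
We write $\Ent(\nu|\PP)$ for relative entropy and use two classical facts. The first is the Gibbs variational principle: $-\ln\E_\PP e^{-\mathcal V}\leq\Ent(\nu|\PP)+\E_\nu\mathcal V$, with equality for $\nu\propto e^{-\mathcal V}\PP$. The second is that, if $\PP$ is the law of a GFF and $\nu$ is centered, translating $\nu$ by $f$ adds exactly $\frac12\|f\|_\nabla^2$ to its entropy.

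Let $X^\D$ be a vector-valued Dirichlet GFF in the unit disc, with law $\PP$ and Green function $G_\D$. Consider any finite family of vectors $e_i$ with $\gamma|e_i|<2$, and set
\[
\mathcal V_w\coloneqq\sum_i\int_\D e^{w_i}dM_i[X^\D],\qquad\Lambda(w)\coloneqq-\ln\E e^{-\mathcal V_w},\qquad\nu_w\coloneqq e^{\Lambda(w)-\mathcal V_w}\PP .
\]
For bounded $w$, the measure $\E_{\nu_w}[e^{w_i}M_i]$ has a bounded density, denoted by $a_i$. The next lemma is proved in the Appendix.

\begin{lemma}\label{convex}
Let $w,w'$ be bounded, except in \textup{(2)}.
\begin{enumerate}
\item $\Lambda$ is convex and nondecreasing, and $\Lambda(w')\geq\Lambda(w)+\sum_i\int(w_i'-w_i)a_i\,d^2x$.
\item If the $w_i$ are harmonic in $\D$, then $\Lambda(w)\geq\Lambda(w(0))$.
\item The mean of $X^\D$ under $\nu_w$ is the bounded function $\bar X=-\gamma\sum_ie_i\,G_\D a_i\in\mathrm H^1_0$. For linear functionals $\mathcal L$ one has $\E_{\nu_w}e^{\mathcal L(X^\D-\bar X)}\leq\E_\PP e^{\mathcal L(X^\D)}$.
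\item If $\ps{e_i,e_j}\leq0$ for $i\neq j$ and the family is split into subfamilies, then $\Lambda(w)$ is at least the sum of the corresponding quantities for the subfamilies.
\end{enumerate}
\end{lemma}

By (3) and Fatou's lemma, the chaos $M$ associated with \emph{any} vector of squared norm $2$ satisfies
\begin{equation}\label{BLd}
\E_{\nu_w}M[X^\D-\bar X](d^2x)\leq(1-|x|^2)^{\gamma^2}d^2x .
\end{equation}
When the $e_i$ are the simple roots and $t\in\R^r$ is constant, we write $\lambda(t)\coloneqq\Lambda(t)$ and $\lambda^*(m)\coloneqq\sup_t(m\cdot t-\lambda(t))$. By (4), $\lambda^*$ is subadditive under splitting of the roots. For one root, the inequality $e^{-x}\leq(m/e)^mx^{-m}$ and the existence of negative moments show that $\lambda^*(m)<\infty$ for $m\geq0$. So $\lambda^*$ is a finite, lower semicontinuous convex function on $[0,\infty)^r$. It is therefore continuous there \cite[Theorem 10.2]{Roc}.

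\subsection{The variational problem}\label{sub:var}
We shall need slightly more general data than in the introduction:
\begin{equation}\label{data}
H=2\sum_k\eta_kG(\cdot,z_k)+V,\quad V\in C(\Sp\times[0,1]),\qquad\sigma\in C^1([0,1]),\quad\sigma(0)=\sigma(1)=0 .
\end{equation}
We still assume \eqref{Seiberg}, but no relation between $\sigma$ and the $\eta_k$. Note that $e^{(1+\delta)H}$ is integrable for some $\delta>0$. For smooth $U$ on $\Sp\times[0,1]$ set
\[
\cS(U)\coloneqq\frac12\int_{\Sp}(\nabla_xU,\nabla_xU)\,d\vv+\iint\big(e^{U+H}-\sigma U\big),
\]
where the pairing is that of Theorem~\ref{main} and gradients are taken in the metric $\hat g$. An admissible $\varrho$ is \emph{regular} if $\varrho=\sigma f$, where $f$ is smooth, vanishes for $x$ outside a compact subset of $\C\setminus\{z_k\}$, and satisfies $\min_yf(x_0,y)>0$ for some $x_0$.

\begin{lemma}\label{dual}
The functional $\cI$ has a unique minimizer, and
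\[
\min\cI=\inf_{\varrho\ \mathrm{regular}}\cI(\varrho)=-\inf_{U\ \mathrm{smooth}}\cS(U).
\]
\end{lemma}

\begin{proof}
The convex map $U\mapsto\iint e^{U+H}$ is continuous on $C(\Sp\times[0,1])$. Its conjugate is $\iint\varrho(\ln\varrho-1-H)$ on measures with a density $\varrho\geq0$, and $+\infty$ on other measures. Expand in spherical harmonics and in the functions $\sin(\pi jy)$, and use that $(-\Delta_{\hat g})^{-1}$ has kernel $2G$ with respect to $\vv$. One finds that
\[
\sup_U\Big\{\iint(\sigma-\varrho)U-\frac12\int(\nabla_xU,\nabla_xU)\,d\vv\Big\}
\]
equals $\int\cE(\partial_y\varrho)dy$ if $\varrho$ is admissible, and $+\infty$ otherwise. Since $\varrho=\sigma$ is admissible, the Fenchel--Rockafellar theorem \cite[Theorem 1.12]{Bre} shows that $\inf\cS=-\min\cI$ is finite and that the minimum is attained. Uniqueness follows from strict convexity.

It remains to approximate the minimizer $\varrho$. By Young's inequality and the integrability of $e^{(1+\delta)H}$, the functions $\varrho\ln\varrho$ and $\varrho\,G(\cdot,z_k)$ are integrable. Apply the heat semigroup of $\Sp$ for a time $\tau$. This decreases $\int\cE(\partial_y\varrho)$ and $\iint\varrho\ln\varrho$. The term $\iint\varrho H$ converges as $\tau\to0$ by dominated convergence, because $-C\leq e^{\tau\Delta}G\leq G+\tau/2$.

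We may thus assume that $\varrho=\sigma f\in\mathrm H^1_0([0,1];\mathrm L^2)$, where $f$ is bounded below and has bounded $x$-derivatives of all orders. Now replace $f(\cdot,y)$ by $f(\cdot,\tau\vee y\wedge(1-\tau))$, mollify in $y$, multiply by a cutoff in $x$, and renormalize. Each of these operations approximates $\varrho$ boundedly and in $\mathrm H^1([0,1];\mathrm L^2)$, and $\cI$ is continuous for this convergence.
\end{proof}

\section{Two general bounds}\label{sec:two}
In this section $\mathfrak g$, $w$ and $s$ are arbitrary, and $J\coloneqq\gamma\sum_is_ie_i$. Let $\cB$ be a finite family of disjoint discs $B\subset\C$, with centers $x_B$ and radii $r_B$. The Markov property of the GFF gives
\begin{equation}\label{Markov}
X=Y+\sum_BX^B-\sum_B\vv(X^B),
\end{equation}
where $X^B$ is a Dirichlet GFF in $B$, the field $Y$ is harmonic in each disc, and all these fields are independent.

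\begin{proposition}[Upper bound]\label{upper}
Let $m_{B,i}\geq0$ satisfy $\sum_Bm_{B,i}=s_i$. Assume that some disc $B_0$ has $m_{B_0,i}\geq\delta>0$ for all $i$. Let $\mathsf m_i$ be the measure that spreads the mass $m_{B,i}$ uniformly on $\partial B$, for each $B$, and set
\[
w_{B,i}\coloneqq\inf_Bw_i+2p_i\ln r_B-\gamma|\ps{e_i,J}|r_B^2 .
\]
Then
\[
\ln Z\leq\frac{\gamma^2}2\sum_{i,j}\ps{e_i,e_j}\int G\,d\mathsf m_i\,d\mathsf m_j+\sum_B\Big(\lambda^*(m_B)-m_B\cdot w_B+|J|^2r_B^4\Big)+r\ln\frac2\delta ,
\]
provided that $\lambda^*(m_{B_0})$ is replaced by the maximum of $\lambda^*$ on $m_{B_0}+\{-\delta,\delta\}^r$.
\end{proposition}

\begin{proof}
Insert \eqref{Markov} in \eqref{defZ} and absorb the constant $\sum_B\vv(X^B)$ in $t$. This produces the factor $\prod_Be^{\ps{J,\vv(X^B)}}$. Discard the potential outside the discs and condition on $Y$, so that the expectation factorizes.

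In the disc $B$, Girsanov's theorem trades $e^{\ps{J,\vv(X^B)}}$ for a constant smaller than $e^{|J|^2r_B^4}$ and a shift of $X^B$ by $J\int G_B(\cdot,x)\vv(dx)$. The last integral lies in $[0,r_B^2]$. By scaling, monotonicity and Lemma~\ref{convex}(2), the factor associated with $B$ is at most
\[
\exp\big(|J|^2r_B^4-\lambda(\tau_B)\big),\qquad\tau_{B,i}\coloneqq t_i+w_{B,i}+\gamma\ps{e_i,Y(x_B)} .
\]
Use $\lambda(\tau_B)\geq m_B\cdot\tau_B-\lambda^*(m_B)$ for $B\neq B_0$. For $B_0$ use the same inequality with the masses $m_{B_0,i}+\delta\operatorname{sign}\tau_{B_0,i}$. The factor $e^{s\cdot t}$ cancels, and $e^{-\delta\sum_i|\tau_{B_0,i}|}$ integrates in $t$ to $(2/\delta)^r$.

We are left with the exponential moment of the Gaussian variable $-\gamma\sum_i\int\ps{e_i,Y}d\mathsf m_i$. By \eqref{Markov}, its variance can only increase when $Y$ is replaced by $X$.
\end{proof}

\begin{proposition}[Lower bound]\label{lower}
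Let $\tilde X$ be a centered random field whose law modulo constants has finite entropy $\mathcal H$ with respect to that of $X$. Let $\Psi\in\mathrm H^1(\Sp;\mathfrak a)$ be continuous, and let
\[
\int e^{w_i+\gamma\ps{e_i,\Psi}}dM_i[\tilde X]=W_i'+W_i''
\]
be a decomposition into nonnegative variables. Then for $\zeta\in(0,1]$,
\[
\ln Z\geq\ps{J,\vv(\Psi)}-\frac12\|\Psi\|_\nabla^2-\mathcal H-\sum_i\Big(\E W_i'+\zeta^{-1}s_i^{1-\zeta}\,\E(W_i'')^\zeta+\ln s_i\Big).
\]
\end{proposition}

\begin{proof}
Apply the variational principle to the last expression in \eqref{defZ}, with the law of $\tilde X+\Psi-\vv(\tilde X+\Psi)$. This gives
\[
\ln Z\geq\ps{J,\vv(\Psi)}-\frac12\|\Psi\|_\nabla^2-\mathcal H+\sum_i\big(\ln\Gamma(s_i)-s_i\E\ln(W_i'+W_i'')\big).
\]
We have $\Gamma(s+1)\geq(s/e)^s$. We also have $\ln(a+b)\leq a-1+b^\zeta/\zeta$ for $a,b\geq0$. For $b\leq1$ this follows from $\ln x\leq x-1$, and for $b>1$ from $\ln(a+b)\leq a+\ln b$. Apply it to $a=W_i'/s_i$ and $b=W_i''/s_i$.
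\end{proof}

We shall use the following families of discs. Let $d(x)$ be the spherical distance from $x$ to $\{z_k\}\cup\{\infty\}$. For $\eps>0$, fix finitely many discs with disjoint closures inside the unit square, of total area $\beta\geq1-\eps$. Then $\cB(\eps,\mathsf h)$ consists of their rescaled copies in those squares of the grid $\mathsf h\Z^2$ that are contained in $\{d\geq\eps\}$. For continuous $f$,
\begin{equation}\label{Riemann}
\sum_{B\in\cB(\eps,\mathsf h)}\vv(B)f(x_B)\longrightarrow\beta\int_{\{d\geq\eps\}}f\,d\vv\qquad\text{as }\mathsf h\to0 .
\end{equation}

\section{The free energy of a microscopic disc}\label{sec:disc}
We write $\lambda_{n}$ for the function $\lambda$ of $\mathfrak{sl}_{n+1}$, and think of it as an open chain with $n$ bonds. In $\R^n$ we may close the chain $e_1,\dots,e_{n-1}$ by adding $e_0\coloneqq-\sum_{i\geq1}e_i$. Let $\Lambda^\circ$ be the functional of this cyclic family. For $t\in\R$ set
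\[
\lambda_n^\circ(t)\coloneqq\frac1n\Lambda^\circ(t,\dots,t),
\]
and let $\nu^\circ_{n,t}$ be the corresponding law. By cyclic symmetry all the densities $a_i$ are equal to one function $a$, whose integral is $(\lambda_n^\circ)'(t)$. Since $\sum_{i=0}^{n-1}e_i=0$, Lemma~\ref{convex}(3) and \eqref{BLd} show that
\begin{equation}\label{cyc}
\nu^\circ_{n,t}\ \text{is centered}\qquad\text{and}\qquad a(x)\leq e^t(1-|x|^2)^{\gamma^2}.
\end{equation}
The next lemma says that opening the chain has a cost bounded uniformly in $n$ and in the weights of the open chain.

\begin{lemma}\label{open}
For $t\in\R$ and $\tau\in\R^{n-1}$,
\[
\lambda_{n-1}(\tau)\geq n\lambda_n^\circ(t)+(\lambda_n^\circ)'(t)\sum_{i=1}^{n-1}(\tau_i-t)-C(e^t+e^{2t}).
\]
\end{lemma}

\begin{proof}
Let $\bar X$ be the mean of the field under the measure $\nu_\tau$ of the open chain, and let $\tilde\nu$ be the law of $X^\D-\bar X$. Set $w_i=\tau_i+\gamma\ps{e_i,\bar X}$ for $i\geq1$ and $w_0=t$. Then
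\[
\lambda_{n-1}(\tau)=\frac12\|\bar X\|_\nabla^2+\Ent(\tilde\nu|\PP)+\sum_{i\geq1}\E_{\tilde\nu}\int e^{w_i}dM_i .
\]
By \eqref{BLd}, the missing term $i=0$ is at most $\pi e^t$. The variational principle gives
\[
\lambda_{n-1}(\tau)\geq\frac12\|\bar X\|_\nabla^2+\Lambda^\circ(w)-\pi e^t .
\]
By Lemma~\ref{convex}(1),
\[
\Lambda^\circ(w)\geq n\lambda_n^\circ(t)+(\lambda_n^\circ)'(t)\sum_{i\geq1}(\tau_i-t)-\gamma\int a\ps{e_0,\bar X}\,d^2x .
\]
By \eqref{cyc} the last term is at most $Ce^t\|\bar X\|_\nabla\leq\frac12\|\bar X\|_\nabla^2+Ce^{2t}$ in absolute value.
\end{proof}

\begin{proposition}\label{local}
\begin{enumerate}
\item The functions $\lambda_n^\circ$ converge locally uniformly to a convex function $\lambda_\infty$, and the limit
\[
\ff\coloneqq\lim_{t\to\infty}\pi^{-1}e^{-t/p}\lambda_\infty(t)
\]
exists in $(0,\infty)$.
\item For each $\eps>0$ there is $C_\eps$ with the following property. For each $\bar m$ there is $\delta>0$ such that, for large $N$ and all $m\in[0,\bar m]^{N-1}$ with $\max_i|m_{i+1}-m_i|\leq\delta$,
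\[
\lambda_{N-1}^*(m)\leq\sum_ipm_i\Big(\ln\frac{pm_i}{\pi\ff}-1+\eps\Big)+C_\eps N .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The sequence $\lambda_n(t,\dots,t)$ is superadditive by Lemma~\ref{convex}(4), and at most $n\pi e^t$ by Jensen's inequality. So $\lambda_n(t,\dots,t)/n$ has a limit $\lambda_\infty(t)\geq\lambda_1(t)>0$. Lemma~\ref{open} and the trivial bound $\lambda_{n-1}(t,\dots,t)\leq n\lambda_n^\circ(t)$ show that $\lambda_n^\circ$ has the same limit. The convergence is locally uniform by convexity.

By scaling, $n\lambda_n^\circ(2p\ln R)$ is the free energy of the cyclic model with unit weights in a disc of radius $R$. Suppose that this disc contains disjoint discs of radii $R_j$. Discard the potential outside them and condition on the field there. By Lemma~\ref{convex}(2), the free energy of each small disc can only decrease when its harmonic part is replaced by its value at the center. By Lemma~\ref{convex}(1) and $\sum_ie_i=0$, it decreases further when this value is replaced by $0$. Hence $E(R)\coloneqq\lambda_\infty(2p\ln R)$ satisfies
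\[
E(R)\geq\sum_jE(R_j).
\]
Packing unit discs gives $\liminf E(R)/R^2>0$. Applying Lemma~\ref{cheese} to radii along which $E(R)/R^2$ tends to its upper limit shows that $E(R)/R^2$ converges in $(0,\infty]$.

To see that the limit is finite, use as a trial law the Dirichlet GFF of mass one in $R\D$. Its Green function is dominated by that of the plane, so each $M_i$ has mean at most $CR^2$. Its entropy per component is $\frac12\sum_j\big(\ln(1+\xi_j^{-1})-(1+\xi_j)^{-1}\big)$, where $\xi_j\geq cj/R^2$ are the Dirichlet eigenvalues. This is also at most $CR^2$.

(2) Let $m>0$ and let $t_n$ maximize $mt-\lambda_n^\circ(t)$. The sequence $(t_n)$ is bounded, because $mt-\lambda_\infty(t)$ tends to $-\infty$ as $t\to\pm\infty$. Lemma~\ref{open} at $t=t_n$ gives $\lambda_{n-1}^*(m,\dots,m)\leq(n-1)mt_n-n\lambda_n^\circ(t_n)+O(1)$. Therefore
\[
\limsup_n\frac1n\lambda_n^*(m,\dots,m)\leq\lambda_\infty^*(m).
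\]
At $m=0$ both sides vanish. The functions on the left are convex and $\lambda^*_\infty$ is continuous, so interpolation on a fine grid makes the bound uniform on $[0,\bar m]$.

Fix $n$ such that $\lambda_n^*(m,\dots,m)\leq n(\lambda_\infty^*(m)+1)$ on $[0,\bar m]$. Cut $\{1,\dots,N-1\}$ into intervals of length $n$ and a remainder. By subadditivity, and by uniform continuity of $\lambda_n^*$ and $\lambda_\infty^*$, we get $\lambda_{N-1}^*(m)\leq\sum_i\lambda_\infty^*(m_i)+2N$ for small $\delta$ and large $N$. Finally $\lambda_\infty(t)\geq e^{-\eps}\pi\ff e^{t/p}-C_\eps$ for all $t$, and the claim follows by taking Legendre transforms.
\end{proof}

\section{Large rank asymptotics}\label{sec:asy}
We now take $\mathfrak g=\mathfrak{sl}_N$ and data $(H,\sigma)$ as in \eqref{data}. Set $A\coloneqq\cc/N=q^2N^2/2$. We consider $w$ and $s$ such that, uniformly,
\begin{equation}\label{ws}
\frac{w_i}p=\ln\frac{A\hat g}{4\pi\ff}+H(\cdot,y_i)+o(1),\qquad s_i=\frac Ap\sigma_i,\qquad N(\sigma_i-\sigma_{i-1})=\sigma'(y_i)+o(1),
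\end{equation}
where $\sigma_0=\sigma_N=0$ and the last condition holds for $1\leq i\leq N$. By \eqref{Seiberg}, $\sigma_i/\sigma(y_i)\to1$ uniformly.

\begin{theorem}\label{asy}
Under \eqref{ws}, $\cc^{-1}\ln Z(w,s)\to\min\cI$.
\end{theorem}

By Lemma~\ref{dual}, it suffices to bound the upper limit by $\cI(\varrho)$ for regular $\varrho$, and the lower limit by $-\cS(U)$ for smooth $U$. In both cases we use the family $\cB=\cB(\eps,L/N)$, with $L$ large and fixed. It contains at most $C_\eps N^2/L^2$ discs.

\subsection{The upper bound}
Let $\varrho=\sigma f$ be regular, with $f$ supported in $\{d>\eps\}$. We apply Proposition~\ref{upper} with
\[
m_{B,i}\coloneqq s_i\,\frac{\vv(B)f(x_B,y_i)}{\beta_N(y_i)},\qquad\beta_N(y)\coloneqq\sum_B\vv(B)f(x_B,y).
\]
By \eqref{Riemann}, $\beta_N\to\beta$ in $C^1([0,1])$. Hence, uniformly and with $m_{B,0}=m_{B,N}=0$,
\begin{equation}\label{masses}
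m_{B,i}=\frac{A\vv(B)}{p\beta}\big(\varrho(x_B,y_i)+o(1)\big),\quad m_{B,i}-m_{B,i-1}=\frac{A\vv(B)}{p\beta N}\big(\partial_y\varrho(x_B,y_i)+o(1)\big).
\end{equation}
The masses are thus bounded, and their increments are $O(1/N)$.

We take for $B_0$ a disc close to $x_0$. As $s_i\geq cN$, we can take $\delta=N^{-2}$. The terms involving $B_0$ or $\delta$ then contribute $O(N\ln N)$. We also have $|J|^2=O(N^3)$ and $\ps{e_i,J}=O(N)$. So $\sum_B|J|^2r_B^4=O(N)$, and
\[
\frac{w_{B,i}}p=\ln\frac{A\vv(B)}{\pi\ff}+H(x_B,y_i)+o(1).
\]

The first term in Proposition~\ref{upper} equals $\frac{\gamma^2}2\sum_{j=1}^N\int G\,d(\mathsf m_j-\mathsf m_{j-1})^{\otimes2}$. The average of $G$ over $\partial B\times\partial B'$ is $G(x_B,x_{B'})+o(1)$ for $B\neq B'$, by the mean value property, and $O(\ln N)$ for $B=B'$. By \eqref{masses} this term is a Riemann sum. Since $\gamma^2A^2/(2p^2N)=\cc$, it equals $\cc\,(\int\cE(\partial_y\varrho)dy+o(1))$.

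For the second term, Proposition~\ref{local}(2) gives
\[
\sum_B\big(\lambda^*(m_B)-m_B\cdot w_B\big)\leq\sum_{B,i}pm_{B,i}\Big(\ln\frac{pm_{B,i}}{A\vv(B)}-1-H(x_B,y_i)+\eps+o(1)\Big)+\frac{C_\eps N^3}{L^2}.
\]
By \eqref{masses} and \eqref{Riemann}, the sum on the right divided by $\cc$ tends to $\iint\varrho(\ln(\varrho/\beta)-1-H+\eps)$. Letting $L\to\infty$ and then $\eps\to0$, we obtain $\limsup\cc^{-1}\ln Z\leq\cI(\varrho)$.

\subsection{The lower bound}
Let $U$ be smooth, and define $\Psi$ by $\gamma\ps{e_i,\Psi}=pU(\cdot,y_i)$. The inverse Cartan matrix has entries $N(y_i\wedge y_j-y_iy_j)$, so
\[
\frac1\cc\Big(\frac12\|\Psi\|^2_\nabla-\ps{J,\vv(\Psi)}\Big)\longrightarrow\cS(U)-\iint e^{U+H}.
\]
We introduce a block length $n$. We write $\mathsf o(1)$ for a quantity that vanishes when $N\to\infty$, $n\to\infty$, $L\to\infty$ and $\eps\to0$, in this order. By Proposition~\ref{lower} it suffices to build a centered field $\tilde X$ such that, for some fixed $\zeta$,
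\begin{equation}\label{goal}
\mathcal H+\sum_i\E W_i'\leq\cc\Big(\iint e^{U+H}+\mathsf o(1)\Big),\qquad\max_i\E(W_i'')^\zeta=O(1).
\end{equation}
The variable $W_i''$ will be the contribution of $\{d<N^{-K}\}$, for a large constant $K$. Fix $\bar\eta\in[0,1)$ bounding all the profiles from above, and write $\tilde w_i=w_i+pU(\cdot,y_i)$. Then
\begin{equation}\label{wbound}
e^{\tilde w_i}\leq CN^{2p}d^{-2p\bar\eta}\hat g^p .
\end{equation}

\subsubsection*{Step 1: pinning the field outside the discs}
Let $O$ be the complement of the open discs and let $O_N\coloneqq O\cap\{d\geq N^{-K}\}$. This set is connected. The function
\[
\ell\coloneqq\min\big(d^{\bar\eta}/N,\ d/100\big)
\]
is $\frac1{100}$-Lipschitz. Choose a maximal family of disjoint spherical caps $C_j$ with centers $x_j\in O_N$ and radii $\ell(x_j)$. The enlarged caps $3C_j$ cover $O_N$, and the caps $4C_j$ have bounded overlap.

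The $\pi/N$-neighbourhood $O'$ of $O$ has measure at most $C\eps+C_\eps/L$ for large $N$. Hence $\int_{O'}d^{-2\bar\eta}d\vv=\mathsf o(1)$, and the number of caps is at most
\[
C\int_{\cup_jC_j}\ell^{-2}d\vv\leq CN^2\int_{O'}d^{-2\bar\eta}d\vv+C\ln N=\mathsf o(1)N^2 .
\]

Let $\mathsf X$ be a scalar GFF with covariance $G$, and let $\xi_j$ denote the average over $C_j$. The \emph{pinned field} is the centered Gaussian field obtained by tilting the law of $\mathsf X$ by $\exp(-\frac12\sum_j\xi_j^2)$. Its entropy is at most $-\ln\E\exp(-\frac12\sum_j\xi_j^2)$. This is half the logarithm of the covariance determinant of $(\xi_j+\mathcal N_j)_j$, where the $\mathcal N_j$ are independent standard Gaussians.

The intersection graph of the $3C_j$ is connected. Replace the variables $\xi_j+\mathcal N_j$ by their differences along a spanning tree, together with the value at the root. This does not change the determinant. The differences have bounded variance, and the root has variance $O(\ln N)$. By Hadamard's inequality the entropy of the pinned field is $\mathsf o(1)N^2$.

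Variances for the pinned field are given by
\begin{equation}\label{varform}
\widetilde\Var\,\mathcal L=\sup_f\Big\{2\mathcal L(f)-\|f\|_\nabla^2-\sum_j\xi_j(f)^2\Big\},
\end{equation}
where $f$ ranges over the Cameron--Martin space. In particular $\widetilde\Var\,\mathcal L\leq\Var\mathcal L$ and $\widetilde\Var\,\mathcal L\leq\Var(\mathcal L-\xi_j)+1$.

\subsubsection*{Step 2: the trial field}
On $O$, let $\tilde X$ consist of $N$ independent pinned fields. In a disc $B$, let $\tilde X=h+\tilde X^B$, where $h$ is the harmonic extension of these fields. The $\tilde X^B$ are independent of each other and of the pinned fields, with the following law.

Cut the $N$ coordinates into consecutive blocks $I$ of length $n$ and a remainder of length less than $n$. These groups are independent. The remainder is a Dirichlet GFF. The block $I$ has law $\nu^\circ_{n,t}$, transported to $B$, where
\[
t=t_{B,I}\coloneqq\sup\{\tilde w_i(x)+2p\ln r_B:\ x\in B,\ i\in I,\ i<N\}.
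\]
For $i\in I$, uniformly,
\begin{equation}\label{tBI}
\pi\ff\,e^{t_{B,I}/p}=A\,\vv(B)\,e^{(U+H)(x_B,y_i)+o(1)} .
\end{equation}
In particular the $t_{B,I}$ stay in a compact set independent of $n$ and $N$. By \eqref{cyc} the field $\tilde X$ is centered. By \eqref{Markov} and Step~1,
\begin{equation}\label{entr}
\mathcal H\leq\mathsf o(1)N^3+\sum_{B,I}\Ent(\nu^\circ_{n,t_{B,I}}|\PP).
\end{equation}

\subsubsection*{Step 3: the mass outside the discs}
Let $\xi$ be the average over a cap or a dyadic annulus of size $\mathsf r$, lying within distance $O(\mathsf r)$ of $x$. The form of $G$ gives, for small $\delta$,
\begin{equation}\label{gain}
\Var(\mathsf X_\delta(x)-\xi)\leq\Var\mathsf X_\delta(x)+\ln\mathsf r+C .
\end{equation}
The mean of $\hat g^pM_i[X]$ is a constant multiple of $\vv$. By \eqref{varform} and \eqref{gain}, the mean of $\hat g^pM_i[\tilde X]$ is therefore at most $C\ell^{\gamma^2}\vv$ on $O_N$. Since $2p-\gamma^2=2$, \eqref{wbound} gives
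\begin{equation}\label{outside}
\E\int_{O_N}e^{\tilde w_i}dM_i[\tilde X]\leq CN^2\int_Od^{-2\bar\eta}d\vv=\mathsf o(1)N^2 .
\end{equation}

Next let $W$ be the contribution to $W_i''$ of an annulus $\{\mathsf r/2\leq d<\mathsf r\}$ around one of the marked points. Let $\Theta$ be the average of $\gamma\ps{e_i,\tilde X}$ over this annulus. By \eqref{wbound} and \eqref{gain},
\[
\E[e^{-\Theta}W]\leq CN^{2p}\mathsf r^{2p(1-\bar\eta)},\qquad\Var\Theta\leq2\gamma^2\ln(1/\mathsf r)+C .
\]
H\"older's inequality yields
\[
\E W^\zeta\leq\E[e^{-\Theta}W]^\zeta\,\E[e^{\zeta\Theta/(1-\zeta)}]^{1-\zeta}\leq CN^{2p\zeta}\,\mathsf r^{2p(1-\bar\eta)\zeta-\gamma^2\zeta^2/(1-\zeta)} .
\]
Fix $\zeta$ so small that the exponent of $\mathsf r$ is positive, and sum over $\mathsf r=2^{-j}N^{-K}$. For $K$ large this proves the second part of \eqref{goal}.

\subsubsection*{Step 4: the mass inside the discs}
In this step constants may depend on $\eps$, but not on $L$, $n$ or $N$. Fix $B$, and for $x\in B$ set
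\[
b(x)\coloneqq N\,\frac{r_B^2-|x-x_B|^2}{r_B}\asymp N\operatorname{dist}(x,\partial B).
\]
Let $v(x)$ be the variance of one coordinate of $h(x)$. We claim that
\begin{equation}\label{harmvar}
v\leq\ln(1/b)+C\quad\text{where }b\leq1,\qquad v\leq C/b\quad\text{where }b\geq1 .
\end{equation}

Let $\varpi_x$ be the harmonic measure on $\partial B$ seen from $x$. For the first bound, choose a cap $C_j$ within distance $C/N$ of $x$. By \eqref{varform}, $v-1$ is at most the energy of the neutral measure $\varpi_x-\xi_j$ for the kernel $-\ln(N|u-u'|)$. The self-energy of $\varpi_x$ is $-\ln b(x)$, and that of $\xi_j$ is bounded. The cross term is bounded above because
\[
\int\ln|u-u'|\,\varpi_x(du)=\ln|x-u'|+G_B(x,u')\leq\ln\big(|x-u'|+2\operatorname{dist}(x,\partial B)\big).
\]
For the second bound, apply the trace and Poincar\'e inequalities in each cap $4C_j$ such that $3C_j$ meets $\partial B$. Summing over $j$,
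\[
N\int_{\partial B}f^2\,|du|\leq C\Big(\|f\|_\nabla^2+\sum_j\xi_j(f)^2\Big).
\]
The density of $\varpi_x$ is at most $CN/b(x)$. So $(\int f\,d\varpi_x)^2$ is at most $C/b(x)$ times the right-hand side, and \eqref{varform} proves the claim.

Recall that $\E e^{\gamma\ps{e_i,h}}=e^{\gamma^2v}$. Suppose that $i$ and $i+1$ lie in the same block. After rescaling $B$ to $\D$, the contribution of $B$ to $\E W_i'$ is at most $\int_\D a\,e^{\gamma^2v}$. By \eqref{cyc} and \eqref{tBI}, $a\leq CL^2b^{\gamma^2}$. The set $\{b\leq L^{1/4}\}$ has area at most $CL^{-3/4}$ in $\D$, and there $ae^{\gamma^2v}\leq CL^{5/2}$ by \eqref{harmvar}. Elsewhere $e^{\gamma^2v}\leq e^{CL^{-1/4}}$. So the contribution is at most
\[
e^{CL^{-1/4}}(\lambda_n^\circ)'(t_{B,I})+CL^{7/4}.
\]
There are at most $N/n+n$ other values of $i$. For these, Lemma~\ref{convex}(3) applied to each group of coordinates gives the same bound $CL^2b^{\gamma^2}$ on the density. The contribution of $B$ is then at most $CL^4$.

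\subsubsection*{Conclusion}
We have $\Ent(\nu^\circ_{n,t}|\PP)+n(\lambda_n^\circ)'(t)=n\lambda_n^\circ(t)$. Adding \eqref{entr}, \eqref{outside} and Step~4,
\[
\mathcal H+\sum_i\E W_i'\leq e^{C_\eps L^{-1/4}}\sum_{B,I}n\lambda_n^\circ(t_{B,I})+N^3\Big(\mathsf o(1)+C_\eps L^{-1/4}+C_\eps\frac{L^2}n\Big).
\]
For large $n$, Proposition~\ref{local}(1) gives $\lambda_n^\circ(t_{B,I})\leq e^\eps\pi\ff e^{t_{B,I}/p}+C_\eps$. By \eqref{tBI} and \eqref{Riemann}, the sum on the right is then at most $e^\eps\cc\,(\iint e^{U+H}+o(1))+C_\eps N^3/L^2$. This proves \eqref{goal}, and Theorem~\ref{asy}. \qed

\section{Proofs of the main statements}\label{sec:proofs}

\subsection{Correlation functions and area measures}
In the setting of Theorem~\ref{main}, write $\delta^2f_i\coloneqq N^2(f_{i+1}-2f_i+f_{i-1})$. The numbers $\sigma_i=ps_i/A$ solve $-\delta^2\sigma_i=\sum_k\eta_k(y_i)-2$ with $\sigma_0=\sigma_N=0$. Together with the choice of $\mu_N$, this gives \eqref{ws}. In particular the Seiberg bounds hold for large $N$. Since
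\[
\ps{\alpha_k,\alpha_l}=2\cc\,(\eta_k,\eta_l)+o(\cc),\qquad\Delta_{\alpha_k}=\tfrac12\cc\,(\eta_k,2-\eta_k)+o(\cc),
\]
the first item follows from \eqref{corr} and Theorem~\ref{asy}.

Let $\Xi$ be the variable in the second item. For small $\tau\in\R$,
\[
\E e^{\cc\tau\Xi}=\frac{Z(w+pV,s)}{Z(w,s)},\qquad V=\frac1p\ln(1-p\tau\psi).
\]
Apply Theorem~\ref{asy} to $H+V$, and bound the new minimum by the value at $\varrho_*$:
\[
\lim_N\frac1\cc\ln\E e^{\cc\tau\Xi}\leq-\iint\varrho_*V=\tau\iint\varrho_*\psi+O(\tau^2).
\]
This holds for both signs of $\tau$, so Markov's inequality gives the second item.

\subsection{The $SU(\infty)$ Toda equation}
Assume that $\sum_k\min\eta_k>2$, and let $\eta_k^-$ and $\eta_k^+$ be the minimum and the maximum of $\eta_k$. By \cite{Tro} there are conformal metrics $e^{\varphi^\pm}$ on $\Sp$ such that
\[
\Delta\varphi^\pm=e^{\varphi^\pm}-4\pi\sum_k\eta_k^\pm\delta_{z_k}.
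\]
We prove the third item together with the bounds
\begin{equation}\label{barrier}
\tfrac12y(1-y)e^{\varphi^-}\leq e^D\leq\tfrac12y(1-y)e^{\varphi^+}.
\end{equation}

We discretize in $y$. The functional
\[
\frac1{2N^2}\sum_{i,j}(y_i\wedge y_j-y_iy_j)\int\nabla U_i\cdot\nabla U_j\,d\vv+\frac1N\sum_i\int\big(e^{U_i+H(\cdot,y_i)}-\sigma_iU_i\big)d\vv
\]
is strictly convex and coercive on $\mathrm H^1(\Sp)^{N-1}$. By the Moser--Trudinger inequality and elliptic regularity, its minimizer lies in $\mathrm W^{2,1+\delta}$ for some $\delta>0$, and is thus continuous. Set $\varrho_i=e^{U_i+H(\cdot,y_i)}$, $\varrho_0=\varrho_N=0$ and $D_i=\ln(\varrho_i\hat g)$. The Euler--Lagrange equations read
\begin{equation}\label{discrete}
\Delta D_i+\delta^2(e^D)_i=-4\pi\sum_k\eta_k(y_i)\delta_{z_k}.
\end{equation}

The functions $D_i^\pm=\varphi^\pm+\ln\frac{y_i(1-y_i)}2$ solve the same system with the profiles $\eta_k^\pm$. At each $z_k$, the difference $f_i=D_i-D_i^+$ is either continuous or tends to $-\infty$. Test the difference of the two equations against $\chi(f_i)$, where $\chi$ is smooth, nondecreasing and zero on $(-\infty,0]$:
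\[
\int\chi(f_i)\,\delta^2(e^D-e^{D^+})_i\,d^2x=\int\chi'(f_i)|\nabla f_i|^2d^2x\geq0 .
\]
Let $\chi$ tend to the indicator of $(0,\infty)$. We find that $i\mapsto\int(e^{D_i}-e^{D_i^+})_+d^2x$ is convex. It vanishes at $i=0$ and $i=N$, so $D_i\leq D_i^+$. In the same way $D_i\geq D_i^-$.

The $D_i$ are therefore locally bounded on $(\C\setminus\{z_k\})\times(0,1)$, uniformly in $N$. On compact subsets, $e^{D_{i+1}}-e^{D_i}$ is then comparable to $D_{i+1}-D_i$. Testing \eqref{discrete} against $D_i$ times the square of a cutoff shows that the piecewise linear interpolation of $(D_i)$ is bounded in $\mathrm H^1_{\rm loc}$. Any subsequential limit $D$ satisfies \eqref{barrier}, and satisfies \eqref{BFs} by dominated convergence. Away from the $z_k$ it is a locally bounded weak solution of a locally uniformly elliptic equation in divergence form. So it is smooth, by the De Giorgi--Nash and Schauder theories \cite{GT}.

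It remains to identify $e^D/\hat g$ with $\varrho_*$. The Euler--Lagrange equations also say that $(\varrho_i)$ minimizes the convex functional
\[
\cI_N\coloneqq N\sum_{j=1}^N\cE(\varrho_j-\varrho_{j-1})+\frac1N\sum_i\int\varrho_i\big(\ln\varrho_i-1-H(\cdot,y_i)\big)d\vv
\]
among densities with masses $\sigma_i$. Compare with $\sigma_if(\cdot,y_i)$, where $\sigma f$ is regular. By Lemma~\ref{dual}, $\limsup\cI_N\leq\min\cI$. The second sum converges by domination and the first is lower semicontinuous. Hence $e^D/\hat g$ is admissible and minimizes $\cI$. This proves the third item.

\subsection{The Toda field}
Let $\psi$ be as in the fourth item and set $\Xi=\frac2{qN}\sum_i\int\psi(\cdot,y_i)\ps{e_i,X+c}\,d\vv$. Insert $e^{\cc\tau\Xi}$ in \eqref{defZ}. The zero mode changes $\sigma$ into $\sigma+\tau\int\psi\,d\vv$. By Girsanov's theorem, the remaining part changes $H$ into $H+\tau V$, where
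\[
V(x,y)=-2\int G(x,x')\,\partial_y^2\psi(x',y)\,\vv(dx'),
\]
and produces a factor $e^{O(\tau^2)\cc}$. For small $\tau$ the new data satisfy \eqref{Seiberg} and \eqref{ws}. By \eqref{barrier}, $\varrho_*+\tau\psi$ is admissible for them. The first variation of $\int\cE(\partial_y\varrho)dy$ at $\varrho_*$ in the direction $\psi$ is $\iint\varrho_*V$, which cancels the term coming from the change in $H$. Theorem~\ref{asy} thus gives
\[
\limsup_N\frac1\cc\ln\E e^{\cc\tau\Xi}\leq\tau\iint\psi\,(\ln\varrho_*-H)+O(\tau^2).
\]
Since $\frac2q\ps{e_i,\Phi}=\frac2q\ps{e_i,X+c}+H(\cdot,y_i)+\ln\hat g$, Markov's inequality completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of Corollary~\ref{three}}
The dependence on $\mu$ is through the factor $\mu^{-\sum_is_i}$, and $\sum_is_i=\frac{\cc\kappa}{12p}(1-N^{-2})$. So we may take $\mu=\mu_N$.

Let $u$ minimize $\int(\frac12|\nabla u|^2+e^{u+H}-\kappa u)\,d\vv$, and call the minimum $-\mathcal J$. With $R=e^{u+H}$, the equation $\Delta_{\hat g}u=R-\kappa$ gives $\mathcal J=\cE(R)+\int R(\ln R-1-H)d\vv$. By \eqref{barrier}, $\varrho_*=\frac12y(1-y)R$. Integrating in $y$ gives
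\[
12\,\cI(\varrho_*)=\mathcal J-\kappa\big(\tfrac53+\ln2\big).
\]
As $(1,1)=\frac1{12}$, Theorem~\ref{main} shows that $\frac{12}\cc\ln C_N\to\mathcal K-\kappa(\frac53+\ln2)$, where, with $\{k,l,m\}=\{1,2,3\}$,
\[
\mathcal K\coloneqq\mathcal J+\sum_k\eta_k(2-\eta_k)\Big(\tfrac12\ln\hat g(z_k)+\ln\Big|\frac{z_{kl}z_{km}}{z_{lm}}\Big|\Big)+2\sum_{k<l}\eta_k\eta_lG(z_k,z_l)+\theta\Big(\sum_k\eta_k^2-4\Big).
\]
As $\kappa\to0$ we have $\mathcal J=\kappa\ln\kappa+O(\kappa)$, and the other terms cancel. So $\mathcal K\to0$.

By the implicit function theorem $u$ depends smoothly on the $\eta_k$. Hence
\[
\partial_{\eta_1}\mathcal J=\int\big(u-2G(\cdot,z_1)R\big)d\vv=u(z_1).
\]
Writing $\varphi=\ln(R\hat g)$, we deduce that
\[
\partial_{\eta_1}\mathcal K=\lim_{x\to z_1}\big(\varphi(x)+2\eta_1\ln|x-z_1|\big)+2(1-\eta_1)\ln\Big|\frac{z_{12}z_{13}}{z_{23}}\Big| .
\]
The solution of $\Delta\varphi=e^\varphi$ with three conical points is classically expressed through hypergeometric functions (see \cite{ZZ,KRS}). This expression gives, for the right-hand side,
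\[
\ln\frac{8\,l(\eta_1)^2\,l(\beta_1)}{l(\kappa/2)\,l(\beta_2)\,l(\beta_3)},\qquad\beta_k\coloneqq1+\frac\kappa2-\eta_k .
\]
The function $3\kappa\ln2+2F(0)-2F(\kappa/2)+2\sum_k(F(\eta_k)-F(\beta_k))$ has the same partial derivatives. It vanishes at $\kappa=0$ because $F(1-t)=F(t)$. So it equals $\mathcal K$. \qed

\subsection{Proof of Theorem~\ref{semi}}
Here $\gamma^2s_i\to\sigma_i$ and $w_i=\ln\mu_i+p_i\ln\hat g+H_i+o(1)$. As above, the strictly convex and coercive functional $S$ has a continuous minimizer $u_*$. Proposition~\ref{lower} with $\tilde X=X$, $\Psi=u_*/\gamma$ and $W_i''=0$ gives $\liminf\gamma^2\ln Z\geq-S(u_*)$.

For the converse, set $\varrho_i=4\pi\bar\mu_ie^{\ps{e_i,u_*}+H_i}$. The Euler--Lagrange equation shows that $\int\varrho_i\,d\vv=\sigma_i$ and that
\begin{equation}\label{dualS}
-S(u_*)=\frac12\sum_{i,j}\ps{e_i,e_j}\int G\,\varrho_i\otimes\varrho_j\,d\vv^{\otimes2}+\sum_i\int\varrho_i\Big(\ln\frac{\varrho_i}{4\pi\bar\mu_i}-1-H_i\Big)d\vv .
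\end{equation}
The $\varrho_i$ lie in some $\mathrm L^{1+\delta}$, and the right-hand side is continuous on the positive cone of that space. It therefore suffices to bound $\limsup\gamma^2\ln Z$ by the right-hand side when the $\varrho_i$ are continuous, compactly supported in $\C\setminus\{z_k\}$, of mass $\sigma_i$, and all positive at some point.

Apply Proposition~\ref{upper} to $\cB(\eps,\gamma)$, with $m_{B,i}$ proportional to $\vv(B)\varrho_i(x_B)$. These masses are bounded, $\delta$ can be fixed, and the terms involving $J$ contribute $o(\gamma^{-2})$. As $\gamma\to0$, $M_i[X^\D](\D)\to\pi$ in $\mathrm L^2$. So for a single root $\lambda(t)\to\pi e^t$, and $\lambda^*(m)\to m(\ln(m/\pi)-1)$. By convexity and subadditivity,
\[
\lambda^*(m)\leq\sum_im_i\big(\ln(m_i/\pi)-1\big)+o(1)
\]
uniformly on bounded subsets of $[0,\infty)^r$. There are $O(\gamma^{-2})$ discs, and $2p_i\ln r_B=2\ln r_B+o(1)$. After multiplication by $\gamma^2$, the bound of Proposition~\ref{upper} is thus a Riemann sum. It tends to the right-hand side of \eqref{dualS} minus $\sum_i\sigma_i\ln\beta$. Letting $\eps\to0$ gives $\gamma^2\ln Z\to-S(u_*)$, and the first claim follows from \eqref{corr}.

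The argument is unchanged if the $H_i$ are modified by smooth functions and the $\sigma_i$ by small constants. So for smooth $\psi$ and small $\tau$, Girsanov's theorem gives
\[
\gamma^2\ln\E\exp\Big(\frac\tau\gamma\int\ps{\psi,X+c}\,d\vv\Big)\longrightarrow\min S-\min_u\Big(S(u)-\tau\int\ps{\psi,u}\,d\vv\Big).
\]
By uniqueness of the minimizer, the right-hand side is $\tau\int\ps{\psi,u_*}d\vv+o(\tau)$. Markov's inequality shows that $\gamma(X+c)\to u_*$ in probability. \qed

\section{Some detailed perspectives}\label{sec:persp}
The statements of this section are not proved.

\subsection{The value of $\ff$}
Set $b=\gamma/\sqrt2$. The vacuum energy of affine Toda theories is predicted in the physics literature \cite{Fat}, and its large rank limit suggests that
\[
\pi\ff=\big(\pi\,l(b^2)\,b^{2-2b^2}\big)^{1/(1+b^2)} .
\]
Corollary~\ref{three} suggests the same value by a different route. Its expansion at $\eta_1=1$ should be matched by the reflection factor $(\pi\mu\,l(b^2))^{\ps{\pi_1,\rho}/b}\prod_{e>0}\big(\Gamma(b\ps{\pi_1,e})\Gamma(1+\ps{\pi_1,e}/b)\big)^{-1}$, where $\pi_1=(Q-\alpha_1)/\sqrt2$. The terms in $(1-\eta_1)\ln(1-\eta_1)$ agree, and the terms linear in $1-\eta_1$ agree exactly for the above value of $\ff$. With this value, Theorem~\ref{main} would display the conjectured duality $b\leftrightarrow1/b$ for generic weights, at leading order.

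\subsection{Cusps, higher genus and fluctuations}
The profile $\eta_k=1$, excluded by \eqref{Seiberg}, produces a cusp and corresponds to the full punctures of \cite{GM}. The formula of Corollary~\ref{three} extends continuously to it, and one would like to exchange the two limits. Our arguments are local, so they should apply to other surfaces and to the other classical series of Lie algebras. Finally, the fluctuations of $\Phi$ should be described by a three-dimensional Gaussian field, governed by the linearization of \eqref{BF}.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{convex}]
Let $\mathcal V_w^{(j)}$ be the conditional expectation of $\mathcal V_w$ given the first $j$ coefficients of $X^\D$ in the Dirichlet eigenbasis. It is an integral of exponentials of affine functions, hence jointly convex in $w$ and in these coefficients. It converges to $\mathcal V_w$ in $\mathrm L^1$.

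(1) Pr\'ekopa's theorem \cite{BL} shows that $-\ln\E e^{-\mathcal V_w^{(j)}}$ is convex in $w$. So is its limit $\Lambda$. The stated inequality is the tangent line inequality.

(2) Restrict the potential to $(1-\eps)\D$. The resulting functional is convex, continuous for the uniform norm on that disc, and invariant under rotations. The average of the rotations of $w$ is $w(0)$. Apply Jensen's inequality and let $\eps\to0$.

(3) The formula for $\bar X$ is Gaussian integration by parts. By the Brascamp--Lieb inequality \cite{BL}, tilting $\PP$ by $\exp(\tau\mathcal L-\mathcal V_w^{(j)})$ does not increase the variance of $\mathcal L$. Integrate twice in $\tau$ and let $j\to\infty$.

(4) Since $G_\D\geq0$, the fields $\ps{e_i,X^\D}$ from different subfamilies are negatively correlated. By \cite[Corollary 6.2]{CRV}, making the subfamilies independent then increases the expectation of any smooth function of the masses with polynomial growth and nonnegative mixed second derivatives. Apply this to $\exp(-\sum_ix_i)$ and the regularized fields, and remove the regularization.
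\end{proof}

The following is a variant of the packing lemma of \cite{LL}.

\begin{lemma}\label{cheese}
Let $\mathcal R\subset(0,\infty)$ be unbounded and let $\eps>0$. Every large enough disc contains disjoint discs with radii in $\mathcal R$ that cover a fraction at least $1-\eps$ of its area.
\end{lemma}

\begin{proof}
Choose $k$ with $(1-\pi/4)^k<\eps/2$. Choose $R_1>\dots>R_k$ in $\mathcal R$ with $R_j/R_{j-1}\leq\delta$, and consider a disc of radius $R_0\geq R_1/\delta$. At stage $j$, inscribe a disc in each square of the grid $2R_j\Z^2$ that lies in the uncovered region. The uncovered fractions satisfy $u_j\leq(1-\pi/4)u_{j-1}+C\delta$. So $u_k<\eps$ if $\delta$ is small.
\end{proof}

\end{document}
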